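# A Better-than-2 Approximation for Multi-Path TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Multi-Path TSP, each of $k$ mobile agents has to travel from its start to its own destination in a weighted undirected graph, and every node has to be visited by some agent. The goal is to minimize the total distance traveled. A solution has to deal with three tasks: *Transit* (which trajectory leads an agent to its destination), *Connection* (how the remaining nodes are attached to the trajectories) and *Parity* (how the agents return from their detours).

We first show that random trajectories pay for themselves if all other nodes are served by walking a forest twice. This gives ratio 2. We then show that a forest grown at two speeds is either cheap to walk twice or cheap to make Eulerian. Together these results give a deterministic polynomial-time algorithm with ratio $113/60<1.8834$, for every metric and any number of agents. The best previous ratios known to us are $1+2/\sqrt{\mathrm e}\approx2.2131$ in general metrics and $1.9304$ in unweighted graphs. The same algorithm improves the ratio for metric Ordered TSP from $3/2+1/\mathrm e\approx1.868$ to $1.791$.

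## 1 Introduction

Autonomous vehicles often serve two purposes at once. A robot that carries a parcel across a site can read meters or inspect equipment on its way. It is then natural to distribute the inspection work among the robots that have to travel anyway. If energy use is proportional to distance, we arrive at a basic routing problem: every agent must get from its start to its destination, and together the agents must visit all nodes of a graph at minimum total length. This problem is called Multi-Path TSP, or $k$-person TSP path.

Two obstacles separate it from the ordinary traveling salesman problem. First, the agents are not interchangeable, so a subgraph with the right degrees need not split into walks with the prescribed endpoints. Second, an optimal solution may have many components, so the usual bound on the cost of parity correction fails.

When $k$ is part of the input, the best ratio known to us is $1+2/\sqrt{\mathrm e}$, due to Böhm, Friggstad, Mömke and Spoerhase [5]. Ratios below 2 have been reached for unweighted graphs [8] and for agents that return to their starts [18]. To our knowledge it has remained open whether such a ratio is possible in general. We show that it is.

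**Our Model.** We are given a connected undirected graph with nonnegative rational edge lengths, and node pairs $(s_1,t_1),\dots,(s_k,t_k)$. A *solution* consists of an $s_i$-$t_i$-walk for each $i$, such that every node lies on at least one walk. Its *cost* is the total length of the walks, and $\mathrm{OPT}$ denotes the minimum cost.

We work in the complete graph on the node set $V$, where $c(u,v)$ is the shortest-path distance. By attaching new nodes at distance zero, we may assume that the $2k$ *terminals* $s_i,t_i$ are distinct. Let $N$ be the set of non-terminals, and let
$$\tau:=\sum_{i=1}^k c(s_i,t_i).$$
By shortcutting, some optimal solution consists of simple paths $P_1,\dots,P_k$ whose node sets partition $V$. We fix these paths for the analysis.

For a multiset $X$ of edges, $c(X)$ is its total length and $\mathrm{odd}(X)$ is the set of nodes of odd degree in $X$. A *$T$-join* is a multiset $J$ with $\mathrm{odd}(J)=T$. If $|T|$ is even, a shortest $T$-join can be found in polynomial time [10]. For $S\subseteq V$, we write $\delta(S)$ for the edges or arcs with exactly one end in $S$, and $\delta^-(S)$ and $\delta^+(S)$ for the arcs entering and leaving $S$. For a vector $x$ on arcs, $c(x):=\sum_{(u,v)}c(u,v)\,x_{uv}$. Throughout, $q:=1/\mathrm e$, where $\mathrm e$ is Euler's number.

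**Our Contribution.** Our construction resembles the way Bärtschi et al. [4, Section 2.3] remove collaboration from a delivery schedule. They regard each trajectory of an optimal schedule as one node of an auxiliary graph and take a spanning tree of the links between trajectories. One agent then follows the trajectories and serves the adjacent subtrees by detours, using each link twice.

The resemblance appears in two places. In the algorithm, the agents follow their trajectories and serve an attached forest by detours. In the analysis, we contract the *optimal* paths and merge them into closed tours along a doubled spanning forest. Half the length of these tours bounds the cost of parity correction. The spanning forest has at most one edge per optimal path, and this lets us pay for it.

In Section 2 we treat *Transit*. We sample trajectories from a linear program. The part of the fractional solution that they leave unused is a circulation, and it crosses every node set that they are likely to miss.

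In Section 3 we treat *Connection*. Before sampling, we grow a forest in which components containing a terminal expand more slowly than the others. After sampling, we prune it.

In Section 4 we treat *Parity*. Doubling the pruned forest already gives ratio 2. We then prove a second bound on the cost of parity correction. Each of its error terms is matched by a saving in the length of the forest.

In Section 5 we combine the two bounds and remove the randomness. This gives ratio $113/60$ for Multi-Path TSP (Theorem 11) and ratio $1.791$ for Ordered TSP (Theorem 12). We do not know whether either ratio is tight for our algorithm.

**Related Work.** Metric TSP has a $3/2$-approximation [7, 14], which was slightly improved in [12]. The path version, which is our case $k=1$, is as approximable as TSP up to an arbitrarily small loss [15]. With asymmetric distances, Multi-Path TSP has no polynomial-time approximation for general $k$ unless $\mathrm P=\mathrm{NP}$. Christalla and Traub [6] obtain ratio $O(k)$ for it in time $|V|^{O(k)}$.

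Böhm et al. [5] sample one arborescence per agent from a linear program and connect the missed nodes afterwards. With this approach they, and independently Armbruster, Mnich and Nägele [2], also obtained ratio $3/2+1/\mathrm e$ for Ordered TSP. Our linear program and the use of arborescence packing follow this work. Our Lemma 6 refines their bounds on the cost of connecting missed nodes.

For unweighted graphs, Alimi et al. [1] sample only paths and absorb their length into the cost of the doubled connections. They obtain ratio 2 for Multi-Path TSP and $1.791$ for Ordered TSP. The idea of this absorption is theirs, and our Lemmas 2 and 6 make it work in arbitrary metrics. Dahlmeier et al. [8] improved the ratio for Multi-Path TSP in unweighted graphs to $1.9304$.

If $s_i=t_i$ for all $i$, the problem is the multi-depot TSP. Xu and Rodrigues [17] and Deppert, Kaul and Mnich [9] obtain ratios $3/2$ and $3/2+\varepsilon$ for few depots. Bounding the parity correction by half of the optimum plus edges that link the optimal tours is familiar from that setting. Zhao, Liu and Xiao [18] recently obtained ratio $1+1/\sqrt2$ for any number of depots. Our forest, a variant of the moat growing of Goemans and Williamson [11], reproduces exactly their ratio in the depot case (Remark 13), and we claim no novelty for that case. What we need in addition is a parity bound that survives pruning by arbitrary trajectories. For background on all these problems, see [16].

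## 2 Transit

In this section we choose for each agent an $s_i$-$t_i$-path $Q_i$, called its *trajectory*. We write $Q=(Q_1,\dots,Q_k)$ and $c(Q)=\sum_i c(Q_i)$. A node set is *missed* if it contains no node of any trajectory.

### 2.1 A Linear Programming Relaxation

Let $D_i$ be the complete digraph on $N\cup\{s_i,t_i\}$, without the arcs entering $s_i$ or leaving $t_i$. We minimize $\sum_i c(x^i)$ over nonnegative variables $x^i_{uv}$ and $z^i_v$, subject to the following constraints:

- For each $i$, the vector $x^i$ is an $s_i$-$t_i$-flow of value 1 in $D_i$.
- For each $i$, each $v\in N$ and each $S$ with $v\in S\subseteq N\cup\{t_i\}$, we have $x^i(\delta^-(S))\ge z^i_v$.
- For each $v\in N$, we have $\sum_i z^i_v=1$.

The paths $P_i$ give a feasible solution, so the optimal value is at most $\mathrm{OPT}$. The cut constraints can be separated by minimum cut computations, so the program can be solved in polynomial time.

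We use the following theorem of Bang-Jensen, Frank and Jackson [3], in the polynomial-time form of Post and Swamy [13].

**Theorem 1 ([3, 13]).** *Consider a digraph with root $r$ and rational capacities $x\ge0$ such that $x(\delta^-(v))\ge x(\delta^+(v))$ for all $v\ne r$. Let $\lambda(v)$ be the maximum value of an $r$-$v$-flow. In polynomial time one can compute an explicit distribution over arborescences $A$ rooted at $r$, not necessarily spanning, such that*
$$\Pr[(u,v)\in A]\le x_{uv}\qquad\text{and}\qquad\Pr[v\in V(A)]\ge\min\{1,\lambda(v)\}$$
*for all arcs $(u,v)$ and all nodes $v\neq r$.*

### 2.2 Sampling the Trajectories

**Lemma 2.** *In polynomial time we can compute an explicit distribution over $s_i$-$t_i$-paths for each $i$, and a vector $g\ge0$ on the ordered node pairs, with the following properties. Draw the trajectories independently and let $p:=\mathbb E[c(Q)]$. Then*

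*(i) $\tau\le p$ and $p+c(g)\le\mathrm{OPT}$;*

*(ii) every nonempty set $S\subseteq N$ is missed with probability at most $q+\frac{1-q}{2}\,g(\delta(S))$.*

*Proof.* Take an optimal solution of the linear program. Apply Theorem 1 to $x^i$ with root $s_i$, and call the random arborescence $A_i$. Since $x^i$ is a flow of value 1, $A_i$ always contains $t_i$. By the cut constraints and the max-flow min-cut theorem, $A_i$ contains each $v\in N$ with probability at least $z_v^i$. Let $Q_i$ be the path from $s_i$ to $t_i$ in $A_i$, and put
$$f^i_{uv}:=\Pr[(u,v)\in Q_i],\qquad g^i:=x^i-f^i,\qquad g:=\sum_i g^i .$$
Then $g^i_{uv}\ge\Pr[(u,v)\in A_i\setminus Q_i]\ge0$. Both $x^i$ and $f^i$ are $s_i$-$t_i$-flows of value 1, so $g$ is a circulation. Moreover $p+c(g)=\sum_i c(x^i)\le\mathrm{OPT}$, and $c(Q_i)\ge c(s_i,t_i)$ by the triangle inequality. This proves (i).

For (ii), fix $v\in S$. Let $h_i$ be the probability that $Q_i$ meets $S$, and let $h:=\sum_i h_i$. Suppose that $A_i$ contains $v$ but $Q_i$ does not meet $S$. Since $s_i\notin S$, some arc of $A_i$ enters $S$, and this arc is not on $Q_i$. The event just described has probability at least $z^i_v-h_i$, so $g^i(\delta^-(S))\ge z^i_v-h_i$. Summing over $i$, and using that $g$ is a nonnegative circulation, we get
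$$g(\delta(S))=2\,g(\delta^-(S))\ge2\max\{0,1-h\}.$$
By independence, $S$ is missed with probability $\prod_i(1-h_i)\le\mathrm e^{-h}$. Finally,
$$\mathrm e^{-h}\le q+(1-q)\max\{0,1-h\},$$
by convexity for $h\in[0,1]$ and by monotonicity for $h>1$. ∎

## 3 Connection

We now attach the missed nodes to the trajectories. A minimum spanning forest would be the obvious choice, but its parity can be expensive to correct.

For example, let one agent start and end on a cycle of $n$ unit edges. Give each other node of the cycle a pendant edge of length $1-\varepsilon$, at whose far end another agent starts and ends. Then $\mathrm{OPT}\le n$. A minimum forest connecting all nodes to terminals uses all pendant edges, and correcting its parity uses them again. The total is $2(n-1)(1-\varepsilon)$. We therefore make components that contain a terminal less attractive.

### 3.1 Growing a Forest at Two Speeds

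Fix a rational constant $\beta\in(0,1)$. We grow a forest $F^+$ over time $\theta\ge0$, starting with no edges. The process does not depend on the trajectories.

- A component of the current forest, and each of its nodes, is *anchored* if the component contains a terminal, and *free* otherwise.
- Each node $v$ has a radius $r_v$, initially 0. It grows at speed 1 while $v$ is free and at speed $\beta$ while $v$ is anchored.
- An edge $uv$ is *open* if $u$ and $v$ lie in different components and at least one of them is free.
- As soon as an open edge $e=uv$ satisfies $r_u+r_v=c(u,v)$, we insert it into $F^+$ and record the current time as $\theta_e$. Ties are handled one edge at a time, without advancing the clock.

Each insertion reduces the number of free components by one. The process ends after $|N|$ insertions, when all nodes are anchored. An edge that ceases to be open never reopens, and every open edge satisfies $r_u+r_v\le c(u,v)$.

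Let $\mathcal S(\theta)$ be the family of free components at time $\theta$, after all insertions made at that time. Let $a_v$ be the time at which $v$ becomes anchored, with $a_v=0$ for terminals. For an inserted edge $e=uv$, put
$$\ell_e:=\min\{\theta_e,a_u,a_v\}.$$

**Lemma 3.** *Every edge $e\in F^+$ satisfies*
$$c(e)=2\theta_e-(1-\beta)(\theta_e-\ell_e)=2\ell_e+(1+\beta)(\theta_e-\ell_e).$$

*Proof.* Let $e=uv$, where $u$ is free just before the insertion. Then $a_u\ge\theta_e$, so $r_u=\theta_e$ and $\ell_e=\min\{\theta_e,a_v\}$. The radius of $v$ has grown at speed 1 until time $\ell_e$ and at speed $\beta$ afterwards. Hence
$$c(e)=r_u+r_v=\theta_e+\ell_e+\beta(\theta_e-\ell_e),$$
which equals both expressions. ∎

In particular, each insertion time equals $c(e)/2$ or $(c(e)-(1-\beta)a_v)/(1+\beta)$, where $a_v$ is zero or an earlier insertion time. All these numbers have polynomial encoding length, and the process can be simulated in polynomial time.

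### 3.2 Lower Bounds on the Optimum

Let $b_i:=\max_{v\in V(P_i)}a_v$ be the time at which the last node of the optimal path $P_i$ becomes anchored. Define
$$B:=\sum_{i=1}^k b_i,\qquad Y:=2\int_0^\infty|\mathcal S(\theta)|\,d\theta .$$

**Lemma 4.** *We have*
$$\int_0^\infty\sum_{S\in\mathcal S(\theta)}g(\delta(S))\,d\theta\le c(g)\qquad\text{and}\qquad Y+2\beta B\le\mathrm{OPT}.$$

*Proof.* For distinct nodes $u,v$, let
$$\rho_{uv}(\theta):=\bigl|\{S\in\mathcal S(\theta):uv\in\delta(S)\}\bigr|+\beta\cdot\mathbf 1[\text{exactly one of }u,v\text{ is free at time }\theta].$$
While $uv$ is open, this is the speed at which $r_u+r_v$ grows. Afterwards it is zero. Therefore
$$\int_0^\infty\rho_{uv}(\theta)\,d\theta\le c(u,v).\tag{1}$$
Multiplying (1) by $g_{uv}$, summing over all ordered pairs and dropping the terms with $\beta$ gives the first claim.

For the second claim, we sum (1) over the edges of $P_1,\dots,P_k$. Fix a time $\theta$. Each $S\in\mathcal S(\theta)$ meets some path $P_i$, and both ends of this path lie outside $S$. So at least two of its edges are in $\delta(S)$.

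Furthermore, if $\theta<b_i$, then $P_i$ contains a free node while both its ends are anchored. So at least two edges of $P_i$ have exactly one free end. The sum of $\rho_{uv}(\theta)$ over the edges of the optimal paths is thus at least
$$2|\mathcal S(\theta)|+2\beta\,|\{i:\theta<b_i\}|.$$
Integrating over $\theta$ completes the proof. ∎

### 3.3 Pruning the Forest

Given trajectories $Q$, we go through the edges of $F^+$ in their order of insertion. Each edge merged two components of the growth process. We *keep* the edge if at least one of these two components is missed by $Q$. Let $F$ be the set of kept edges, and define
$$Y(Q):=2\int_0^\infty\bigl|\{S\in\mathcal S(\theta):S\text{ is missed}\}\bigr|\,d\theta,\qquad \Gamma:=\sum_{e\in F}(\theta_e-\ell_e)\ge0 .$$

**Lemma 5.** *For every choice of $Q$, each component of $(V,F)$ contains a node of a trajectory, and*
$$c(F)=Y(Q)-(1-\beta)\Gamma .$$

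*Proof.* We maintain the following invariant for every component $C$ of the growth process. If $C$ is missed, the kept edges inside $C$ connect $C$. Otherwise, they connect each node of $C$ to a trajectory node.

The invariant holds for singletons. Consider an insertion.

- If both components are missed, the kept edge joins their spanning trees.
- If exactly one is missed, the kept edge joins its spanning tree to a node that is already connected to a trajectory.
- If neither is missed, nothing is required.

At the end, every component contains a terminal and so is not missed. This proves the first claim.

In the first two cases the number of missed components drops by one, and in the third it stays the same. It ends at zero, and all missed components are free. Hence the number of missed sets in $\mathcal S(\theta)$ equals $|\{e\in F:\theta_e>\theta\}|$. Integrating gives $Y(Q)=\sum_{e\in F}2\theta_e$. The second claim now follows from Lemma 3. ∎

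**Lemma 6.** *For the random trajectories of Lemma 2,*
$$\mathbb E[Y(Q)]\le\mathrm{OPT}-(1-q)\,p-2q\beta B .$$

*Proof.* The families $\mathcal S(\theta)$ do not depend on $Q$, and their members are nonempty subsets of $N$. By Lemma 2(ii) and the first part of Lemma 4,
$$\mathbb E[Y(Q)]\le\int_0^\infty\sum_{S\in\mathcal S(\theta)}\bigl(2q+(1-q)\,g(\delta(S))\bigr)\,d\theta\le qY+(1-q)\,c(g).$$
Now insert $Y\le\mathrm{OPT}-2\beta B$ from Lemma 4 and $c(g)\le\mathrm{OPT}-p$ from Lemma 2(i). ∎

## 4 Parity

It remains to turn the trajectories and the forest into walks. Throughout this section, $F$ is the pruned forest for $Q$, and $J$ is a shortest $\mathrm{odd}(F)$-join. Since $F$ is itself such a join,
$$c(J)\le c(F).\tag{2}$$

### 4.1 Serving the Forest by Detours

**Lemma 7.** *From $Q$, $F$ and $J$ we can compute in polynomial time a solution of cost $c(Q)+c(F)+c(J)$.*

*Proof.* All degrees in the multigraph $(V,F+J)$ are even, so each of its components has an Euler tour. By Lemma 5, each component contains a node $v$ of some trajectory $Q_i$. We let agent $i$ interrupt its trajectory at $v$, follow the Euler tour back to $v$, and continue. Every agent keeps its start and destination, and every node is visited. ∎

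**Corollary 8.** *For the random trajectories of Lemma 2, this solution has expected cost at most $2\,\mathrm{OPT}-(1-2q)\,p\le2\,\mathrm{OPT}$.*

*Proof.* By (2) and Lemma 5, the cost is at most $c(Q)+2Y(Q)$. Apply Lemma 6. ∎

### 4.2 Upper Bound by Merging the Optimal Paths

Corollary 8 beats ratio 2 when $p$ is a constant fraction of $\mathrm{OPT}$. For short trajectories we need another bound on $c(J)$. We begin with the standard halving argument [7, 14].

**Lemma 9.** *Let $H$ be a multigraph on $V$ in which all degrees are even. If every component of $H$ contains an even number of nodes of $T\subseteq V$, then some $T$-join has length at most $c(H)/2$.*

*Proof.* In each component that meets $T$, take an Euler tour and cut it at one occurrence of each node of $T$. This yields an even number of walks, which we color alternately with two colors. In either color class, exactly the nodes of $T$ in this component have odd degree. We take the shorter class in each component. ∎

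**Theorem 10.** *For every choice of $Q$,*
$$c(J)\le\frac{\mathrm{OPT}+\tau}{2}+2B+(1+\beta)\Gamma .$$

*Proof.* We define an auxiliary multigraph $G'$ as follows:

- There is one node for each optimal path $P_i$.
- Each edge $uv\in F$ gives an edge between the path containing $u$ and the path containing $v$. This edge may be a loop.

Let $M\subseteq F$ be the edge set of a maximal forest in $G'$. Root each of its trees arbitrarily, and assign each edge of $M$ to its end farther from the root. No path receives two edges. If $e$ is assigned to $P_i$, then some endpoint $v$ of $e$ lies on $P_i$, and so $\ell_e\le a_v\le b_i$. By Lemma 3,
$$c(M)=2\sum_{e\in M}\ell_e+(1+\beta)\sum_{e\in M}(\theta_e-\ell_e)\le2B+(1+\beta)\Gamma .\tag{3}$$

Let $H$ be the multigraph on $V$ that consists of the paths $P_i$, one additional edge $s_it_i$ for each $i$, and two copies of every edge of $M$. All degrees in $H$ are even, and
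$$c(H)=\mathrm{OPT}+\tau+2c(M).$$
By the maximality of $M$, both ends of any edge of $F$ lie in the same component of $H$. Hence every component of $H$ contains an even number of nodes of $\mathrm{odd}(F)$. Lemma 9 gives $c(J)\le(\mathrm{OPT}+\tau)/2+c(M)$, and (3) completes the proof. ∎

## 5 Approximation Algorithm

The error terms $B$ and $\Gamma$ of Theorem 10 appear as savings in Lemmas 6 and 5, respectively. We now weigh them against each other. Define
$$\Phi(Q):=c(Q)+(1+\beta)\,Y(Q).$$
The algorithm with parameter $\beta$ has four steps.

1. Compute the distributions of Lemma 2.
2. Grow the forest $F^+$.
3. Choose trajectories $Q$ whose value $\Phi(Q)$ is at most the expectation of $\Phi$ under these distributions.
4. Prune $F^+$ to $F$, compute a shortest $\mathrm{odd}(F)$-join $J$, and output the solution of Lemma 7.

Step 3 can be done deterministically by the method of conditional expectations. Fewer than $2|N|$ sets $S$ ever occur as free components. If $y_S$ is the length of time for which $S$ is one, then
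$$Y(Q)=2\sum_S y_S\,\mathbf 1[S\text{ is missed}].$$
Once $Q_1,\dots,Q_j$ are fixed, the probability that $S$ is missed is either zero or a product of $k-j$ known probabilities. So we can evaluate the conditional expectation of $\Phi$ exactly, and choose $Q_{j+1}$ from its polynomial-size support without increasing it.

The algorithm therefore runs in polynomial time. By Lemma 6, its trajectories satisfy
$$\Phi(Q)\le p+(1+\beta)\bigl(\mathrm{OPT}-(1-q)\,p-2q\beta B\bigr).\tag{4}$$

**Theorem 11.** *There is a deterministic polynomial-time $\frac{113}{60}$-approximation algorithm for metric Multi-Path TSP with any number of agents.*

*Proof.* Let $\mathrm{ALG}=c(Q)+c(F)+c(J)$ be the cost of the output. We bound $c(J)$ by $\beta$ times the bound (2) plus $1-\beta$ times the bound of Theorem 10:
$$\mathrm{ALG}\le c(Q)+(1+\beta)\,c(F)+(1-\beta)\Bigl(\frac{\mathrm{OPT}+\tau}{2}+2B+(1+\beta)\Gamma\Bigr).$$
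Substituting $c(F)=Y(Q)-(1-\beta)\Gamma$ from Lemma 5, the terms with $\Gamma$ cancel. For every choice of $Q$ we obtain
$$\mathrm{ALG}\le\Phi(Q)+(1-\beta)\Bigl(\frac{\mathrm{OPT}+\tau}{2}+2B\Bigr).\tag{5}$$
With (4) and $\tau\le p$, this becomes
$$\mathrm{ALG}\le\frac{3+\beta}{2}\,\mathrm{OPT}+\Bigl(\frac{3-\beta}{2}-(1+\beta)(1-q)\Bigr)p+2\bigl(1-\beta-q\beta(1+\beta)\bigr)B .$$
For $\beta=23/30$, the right-hand side equals
$$\frac{113}{60}\,\mathrm{OPT}+\frac{106q-39}{60}\,p+\frac{210-1219q}{450}\,B .$$
Since $0.3678<q<0.3679$, we have $106q<39$ and $1219q>210$. As $p$ and $B$ are nonnegative, $\mathrm{ALG}\le\frac{113}{60}\mathrm{OPT}$. ∎

**Ordered TSP.** In this problem we are given a metric and distinct nodes $o_1,\dots,o_k$. We seek a shortest tour through all nodes that visits $o_1,\dots,o_k$ in this cyclic order.

**Theorem 12.** *There is a deterministic polynomial-time $1.791$-approximation algorithm for metric Ordered TSP.*

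*Proof.* Consider Multi-Path TSP with the pairs $(o_i,o_{i+1})$, where indices are taken modulo $k$. An ordered tour splits into a solution of this instance. Conversely, a solution can be concatenated and shortcut to an ordered tour of no greater length, by keeping the visit of $o_i$ at the start of the $i$-th walk. So the two optima agree.

After the terminals are made distinct, $c(t_i,s_{i+1})=0$ for all $i$. The paths $P_i$ and the edges $t_is_{i+1}$ thus form a single cycle through $V$ of length $\mathrm{OPT}$. Lemma 9 gives $c(J)\le\mathrm{OPT}/2$.

We combine this bound with (2), using the weights $1-\beta$ and $\beta$. Since $c(F)\le Y(Q)$, inequality (4) yields
$$\mathrm{ALG}\le\Phi(Q)+\frac{1-\beta}{2}\,\mathrm{OPT}\le\frac{3+\beta}{2}\,\mathrm{OPT}+\bigl(1-(1+\beta)(1-q)\bigr)p .$$
For $\beta=0.582>1/(\mathrm e-1)$, the coefficient of $p$ is negative, and $(3+\beta)/2=1.791$. ∎

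**Remark 13.** In the multi-depot case we have $\tau=0$, and we may take the direct edges $s_it_i$ as trajectories. Then $\Phi(Q)\le(1+\beta)Y$, and (5) together with Lemma 4 gives
$$\mathrm{ALG}\le\frac{3+\beta}{2}\,\mathrm{OPT}+2(1-2\beta-\beta^2)B.$$
As $\beta$ decreases to $\sqrt2-1$, the resulting ratio tends to $1+1/\sqrt2$, the ratio of Zhao, Liu and Xiao [18].
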